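# Distributed Random Access without Mixing Times: Short Proofs for Scheduling and Congestion Control

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper gives short proofs of the theorems of Jiang, Shah, Shin and Walrand on adaptive CSMA. Their main results are that a scheduling algorithm with decreasing step sizes is rate stable, and that one with a constant step size is positive Harris recurrent.

Our proofs of these two results use neither a mixing time nor an optimal vector of backoff parameters. Time averages are controlled by reversing time. Rate stability then follows from two inequalities on each sample path, and Harris recurrence from a one-step drift. The conclusions are slightly stronger than the original ones: in particular, rate stability holds on the boundary of the capacity region as well. We also recover the two theorems on congestion control.

## 1 Introduction

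In a wireless network, nodes that interfere with each other must share the medium. The maximum weight rule of Tassiulas and Ephremides [13] achieves the best possible throughput, but it solves a global combinatorial problem at every step. Jiang and Walrand [4] proposed a local alternative. Each node runs CSMA (Carrier Sense Multiple Access), and becomes more aggressive when its measured service falls behind its measured arrivals.

Jiang and Walrand [5] proved rate stability of such a scheme using a mixing time bound and supermartingale convergence. Liu et al. [7] treated utility maximization with bounded parameters, through stochastic approximation with controlled Markov noise. Jiang, Shah, Shin and Walrand [3] proved the four theorems considered here. Their method was carried over to general rate regions by Jose and Vishwanath [6] and to time-varying channels by Yun, Shin and Yi [14]. Sanders, Borst and van Leeuwaarden [12] used mixing times to prove convergence for general reversible product-form networks.

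The analysis of scheduling in [3], which is the closest earlier work, has three substantial parts. We replace each of them.

1. To compare measured and stationary service, [3] uniformizes the CSMA chain, bounds its conductance, applies Cheeger's inequality, and estimates bias and variance separately. We observe that time reversal exchanges the jumps in the two directions of a transition. Hence the occupation times nearly satisfy detailed balance (Lemma 6).

2. For rate stability, [3] shows that an optimal parameter vector exists, is unique, and attracts the iterates. We show directly that the gap between the arrival and service rates is almost decreasing. No optimal vector is needed, and none need exist.

3. For Harris recurrence, [3] analyzes a projected gradient method over order $n^5/\varepsilon^6$ updates to obtain a multi-step drift. We give a Lyapunov function, (11) below, that drifts down in a single update.

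Several ingredients are borrowed. The reversal argument is modeled on the forward–backward martingale method of Lyons and Zheng [8], and summing along a path is familiar from [1]. The function $f$ of Section 5.1, its Taylor expansion, Lemma 5 and the regeneration state of Section 5.2 come from [3]. It is a standard fact that exact gradient descent on a smooth convex function, with small steps, does not increase the norm of the gradient. Real queues are compared with scaled backoff parameters in [2, 3], and quadratic drift arguments are standard [10, 13]. Section 6 is a shortened form of the corresponding arguments in [3], included so that all four theorems are covered.

Section 2 sets up the model and Section 3 states the results. Section 4 contains the tools, Section 5 treats scheduling, and Section 6 treats congestion control. Statement numbers from [3] refer to its arXiv version.

## 2 Model and Problem Statement

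There are $n$ queues, placed at the vertices of a conflict graph $G$. Let $\mathcal I(G)\subset\{0,1\}^n$ be the family of independent sets of $G$. The schedule at time $t$ is $\sigma(t)\in\mathcal I(G)$. The capacity region is

$$\Lambda=\{\lambda\in\mathbb R_+^n:\ \lambda\le\gamma \text{ for some }\gamma\in\operatorname{conv}\mathcal I(G)\},$$

and $\Lambda^o\subset\Lambda$ is defined in the same way with strict inequalities.

Queue $i$ holds work $Q_i(t)$, receives work $A_i(u,t)$ during $(u,t]$, and is served at unit rate when $\sigma_i=1$. Queues start empty, except in Theorem 2, where the initial state is arbitrary. For $u<t$,

$$Q_i(t)\le\max\Big\{Q_i(u)+A_i(u,t)-\int_u^t\sigma_i(v)\,dv,\ \ A_i(u,t)\Big\}.\tag{1}$$

Indeed, the first expression is exact if the queue never empties in the interval, and the second is an upper bound if it does.

**Scheduling Problem.** The arrivals in the slots $(k,k+1]$ are i.i.d. over $k$ and independent of the CSMA clocks. A slot brings queue $i$ at most $K$ units of work, with mean $\lambda_i$. For Theorem 2 we also assume that, with some probability $p_0>0$, a slot brings no work to any queue. This is the form in which [3, Proposition 17] uses its assumption $\Pr(A_i(0,1)=0)>0$. The network is *rate stable* if $Q_i(t)/t\to0$ almost surely for every $i$.

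**Congestion Control Problem.** Here node $i$ generates work at a rate in $[0,1]$ of its own choosing. Its utility $U_i:[0,1]\to\mathbb R$ is continuous, increasing and strictly concave. We write $U(\lambda)=\sum_iU_i(\lambda_i)$ and let $\lambda^*$ maximize $U$ over $\Lambda$. The aim is to approach $U(\lambda^*)$ while keeping the queues stable.

## 3 Main Results

All four algorithms are those of [3]. Given parameters $r\in\mathbb R^n$, an idle node $i$ with no active neighbor becomes active at rate $e^{r_i}$. An active node becomes idle at rate $1$. These rules apply whether or not the queue is empty.

The parameters equal $r(j)$ throughout *epoch* $j$, the interval $[L(j),L(j+1))$, whose length is $T(j)$. Initially $L(0)=0$ and $r(0)=0$. In each epoch node $i$ measures

$$\hat\lambda_i(j)=\frac{A_i(L(j),L(j+1))}{T(j)},\qquad \hat s_i(j)=\frac1{T(j)}\int_{L(j)}^{L(j+1)}\sigma_i(t)\,dt .$$

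### 3.1 Scheduling Algorithm

**Scheduling Algorithm 1.** Take $T(j)=e^{\sqrt j}$ and $\alpha(j)=1/j$, with $\alpha(0)=1$, and set

$$r(j+1)=r(j)+\alpha(j)\big(\hat\lambda(j)-\hat s(j)\big).$$

**Theorem 1** *Scheduling Algorithm 1 is rate stable for every $\lambda\in\Lambda$.*

Theorem 1 of [3] is the case $\lambda\in\Lambda^o$.

**Scheduling Algorithm 2.** Fix $\varepsilon>0$, a step size $\alpha>0$ and an integer epoch length $T$. Put $B=n/\varepsilon$ and

$$r(j+1)=\big[r(j)+\alpha\big(\hat\lambda(j)+\varepsilon\mathbf 1-\hat s(j)\big)\big]_B,$$

where $[\cdot]_B$ clips each coordinate to $[-B,B]$. Since $T$ is an integer, $X(j)=(Q(jT),r(j),\sigma(jT))$ is a time-homogeneous Markov chain on $\mathbb R_+^n\times[-B,B]^n\times\mathcal I(G)$.

**Theorem 2** *Let $\alpha\le 1/(5(K+1)^2)$ and $T\ge\exp(10n^2/\varepsilon)$. If $\lambda+\varepsilon\mathbf 1\in\Lambda$, then $X$ is positive Harris recurrent.*

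This contains Theorem 2 of [3]. That theorem assumes $n>3$ and $\lambda+2\varepsilon\mathbf 1\in\Lambda^o$. It takes $\alpha=\varepsilon^2/(72n^2(K+1)^2)$ and $T=\exp(\Theta(\frac{n^2}{\varepsilon}\log\frac n\varepsilon))$, with a sufficiently large implied constant.

### 3.2 Congestion Control Algorithm

For $\beta>0$ define

$$y_i(r)=\arg\max_{z\in[0,1]}\big(\beta U_i(z)-r_iz\big).$$

In both algorithms, work is generated at the rates $\lambda(j)=y(r(j))$ during epoch $j$.

**Congestion Control Algorithm 1.** With $T(j)$ and $\alpha(j)$ as in Scheduling Algorithm 1, set

$$r(j+1)=[r(j)+\alpha(j)(\lambda(j)-\hat s(j))]_+ .$$

**Theorem 3** *The network is rate stable, and $\lambda(j)$ converges almost surely to a vector $\bar\lambda$ with $U(\bar\lambda)\ge U(\lambda^*)-\beta^{-1}\log|\mathcal I(G)|$.*

**Congestion Control Algorithm 2.** Assume $V=\max_iU_i'(0)<\infty$. Fix $\varepsilon>0$, $\alpha\in(0,1)$ and an epoch length $T$. Put $\beta=4n/\varepsilon$ and

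$$r(j+1)=[r(j)-\alpha\hat s(j)]_++\alpha\lambda(j).$$

**Theorem 4** *For all $i$ and $t$, $Q_i(t)\le T(\beta V+2\alpha)/\alpha$. If $T\ge e^{4n\beta V}$ or $\beta V\le4$, then almost surely*

$$\liminf_{J\to\infty}U\Big(\frac1J\sum_{j<J}\lambda(j)\Big)\ge U(\lambda^*)-\varepsilon .$$

The choice $T=\exp(\Theta(\beta nV))\,\Theta((\beta V+\alpha)n/4)$ of [3], with large implied constants, meets this condition.

## 4 Preliminaries

### 4.1 CSMA Markov Chain & Its Time Averages

For fixed $r$, the schedule is a Markov chain on $\mathcal I(G)$. Its rates satisfy detailed balance with respect to

$$\pi^r_\rho=e^{\rho\cdot r-\Phi(r)},\qquad \Phi(r)=\log\sum_{\rho\in\mathcal I(G)}e^{\rho\cdot r}.$$

Let $s(r)=\sum_\rho\pi^r_\rho\,\rho$ be the vector of stationary service rates.

**Lemma 5** *We have $\nabla\Phi=s$ and $0\prec\nabla^2\Phi\preceq nI$. For every $\gamma\in\Lambda$ and $r\in\mathbb R^n$,*

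$$\gamma\cdot r\ \le\ \Phi(r)\ \le\ s(r)\cdot r+\log|\mathcal I(G)|.\tag{2}$$

*Proof.* Differentiation shows that the gradient and Hessian of $\Phi$ are the mean and covariance of $\pi^r$. The covariance has trace at most $n$. It is nonsingular because $\mathcal I(G)$ contains the empty set and all singletons.

Subsets of independent sets are independent, so $\gamma\cdot r\le\max_\rho\rho\cdot[r]_+=\max_\rho\rho\cdot r\le\Phi(r)$. The second inequality in (2) is the convexity inequality $\Phi(0)\ge\Phi(r)-s(r)\cdot r$. $\square$

The next lemma is our only estimate on the convergence of the chain.

**Lemma 6** *Run the chain with fixed $r$ from any initial state, and let $\hat s=\frac1T\int_0^T\sigma(t)\,dt$. Then*

$$\mathbb E\|\hat s-s(r)\|_1\le\frac{2n^2\,(2e^{\|r\|_\infty})^n}{\sqrt T}.$$

*Proof.* Write $\pi=\pi^r$ and $s=s(r)$, and first start the chain from $\pi$. Let $\theta_\rho$ be the time spent in state $\rho$ during $[0,T]$, and put $w_\rho=\theta_\rho/(T\pi_\rho)$.

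Let $\rho'$ be obtained from $\rho$ by switching off an active node $k$, so that $\pi_\rho=e^{r_k}\pi_{\rho'}$. Let $N^\downarrow$ and $N^\uparrow$ count the jumps $\rho\to\rho'$ and $\rho'\to\rho$ during $[0,T]$. Then

$$N^\downarrow-\theta_\rho\qquad\text{and}\qquad N^\uparrow-e^{r_k}\theta_{\rho'}$$

are compensated counting processes evaluated at time $T$. The second moment of each is the mean of its compensator, which is $T\pi_\rho$ in both cases.

Reversing time preserves the law of the path and the value of $\theta_\rho$, and it exchanges $N^\downarrow$ and $N^\uparrow$. Hence $N^\uparrow-\theta_\rho$ also has second moment $T\pi_\rho$. Eliminating $N^\uparrow$ by the triangle inequality gives $\|\theta_\rho-e^{r_k}\theta_{\rho'}\|_{L^2}\le2\sqrt{T\pi_\rho}$, that is,

$$\|w_\rho-w_{\rho'}\|_{L^2}\le 2/\sqrt{T\pi_\rho}.$$

Switching off the nodes of $\rho$ one at a time, we get $\|w_\rho-w_0\|_{L^2}\le2n/\sqrt{T\pi_{\min}}$, where $0$ is the empty schedule. Since $\sum_\rho\pi_\rho(\rho_i-s_i)=0$,

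$$\hat s_i-s_i=\sum_\rho\pi_\rho(\rho_i-s_i)(w_\rho-w_0),\qquad\text{so}\qquad \mathbb E_\pi(\hat s_i-s_i)^2\le\frac{4n^2}{T\pi_{\min}}.$$

Conditioning on the initial state multiplies this bound by at most $1/\pi_{\min}$. Thus $\mathbb E|\hat s_i-s_i|\le2n/(\pi_{\min}\sqrt T)$ from any state. Finally, $1/\pi_{\min}\le(2e^{\|r\|_\infty})^n$, because there are at most $2^n$ states and their probabilities differ by a factor of at most $e^{n\|r\|_\infty}$. $\square$

### 4.2 Convergent Sequences & Positive Harris Recurrence

We use two standard facts. The first is the deterministic case of the Robbins–Siegmund lemma [11].

**Lemma 7** *Let $a_j,b_j,c_j\ge0$ satisfy $a_{j+1}\le a_j-b_j+c_j$ and $\sum_jc_j<\infty$. Then $a_j$ converges and $\sum_jb_j<\infty$.*

*Proof.* The nonnegative sequence $a_j+\sum_{k\ge j}c_k$ falls by at least $b_j$ at step $j$. $\square$

The second is Foster's criterion, in the following special case of [9, Theorem 11.3.4].

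**Theorem 8** *Let $X$ be a Markov chain on a Polish space, $S$ a closed set, and $W$ a finite nonnegative measurable function that is bounded on $S$. Suppose that:*

*(a) for some $\delta>0$ and $b<\infty$, $\ \mathbb E_xW(X(1))\le W(x)-\delta+b\mathbf 1_S(x)$ for all $x$;*

*(b) for some state $x^\circ$ and some $m\ge1$, $\ \inf_{x\in S}\Pr_x(X(m)=x^\circ)>0$.*

*Then $X$ is positive Harris recurrent.*

## 5 Throughput Property of Scheduling Algorithms

### 5.1 Proof of Theorem 1: Rate Stability

Below, $C$ denotes deterministic constants that do not depend on $j$. Split the measured imbalance as

$$\hat\lambda(j)-\hat s(j)=g(j)+\xi(j),\qquad g(j)=\lambda-s(r(j)).$$

We show that the errors $\xi(j)$ are summable, deduce that the gap $g(j)$ tends to zero, and then bound the queues.

**The errors are summable.** Epoch $j$ consists of at most $T(j)$ whole slots and at most two partial slots. Hence $\hat\lambda_i(j)\le3K$. The variance bound for independent sums gives

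$$\mathbb E|\hat\lambda_i(j)-\lambda_i|\le\frac{K\sqrt{T(j)}+2K}{T(j)}\le 3Ke^{-\sqrt j/2}.$$

In particular, $g(j)$ and $\xi(j)$ are bounded, and the update rule gives $\|r(j)\|_\infty\le C\log(j+2)$. Lemma 6, applied conditionally on the history up to time $L(j)$, now yields

$$\mathbb E\|\hat s(j)-s(r(j))\|_1\le C(j+2)^Ce^{-\sqrt j/2}.\tag{3}$$

Both bounds are summable in $j$. Therefore, almost surely,

$$\sum_{j\ge1}\eta_j<\infty,\qquad\text{where }\eta_j=\|\xi(j)\|_2+j^{-2}.\tag{4}$$

The rest of the proof takes place on a fixed sample path satisfying (4).

**The gap vanishes.** Let $f(r)=\Phi(r)-\lambda\cdot r$. By (2), $f\ge0$, and this is our only use of $\lambda\in\Lambda$. We have $\nabla f(r(j))=-g(j)$ and $r(j+1)-r(j)=(g(j)+\xi(j))/j$. Since the Hessian is bounded, Taylor's formula gives

$$f(r(j+1))\le f(r(j))-\frac{\|g(j)\|_2^2}{j}+C\eta_j .\tag{5}$$

Next, $g(j+1)=g(j)-H_j(g(j)+\xi(j))/j$, where $H_j$ is the average of $\nabla^2\Phi$ over the segment from $r(j)$ to $r(j+1)$. Expand the square and use $0\preceq H_j\preceq nI$, dropping the term $-2g(j)\cdot H_jg(j)/j\le0$. This gives

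$$\|g(j+1)\|_2^2\le\|g(j)\|_2^2+C\eta_j .\tag{6}$$

By Lemma 7, (5) implies $\sum_j\|g(j)\|_2^2/j<\infty$, and (6) implies that $\|g(j)\|_2^2$ converges. As $\sum_j1/j=\infty$, the limit is zero. Since also $\xi(j)\to0$, for each $i$ we have

$$\delta_j:=[\hat\lambda_i(j)-\hat s_i(j)]_+\longrightarrow0 .\tag{7}$$

**Wrapping up.** By (1),

$$Q_i(L(j+1))\le\max\{Q_i(L(j))+T(j)\delta_j,\ 3KT(j)\}.$$

As $T(j)$ is increasing, induction gives $Q_i(L(J))\le3KT(J)+\sum_{j<J}T(j)\delta_j$. So for $t$ in epoch $J\ge1$,

$$\frac{Q_i(t)}t\le\frac{6KT(J)}{L(J)}+\frac{\sum_{j<J}T(j)\delta_j}{\sum_{j<J}T(j)} .$$

The first term tends to zero because $T(J-k)/T(J)\to1$ for every fixed $k$. The second tends to zero by (7). This proves Theorem 1. $\square$

### 5.2 Proof of Theorem 2: Positive Harris Recurrence

Think of $r_i/\alpha$ as a virtual queue that receives $\varepsilon$ more work per epoch than the scaled real queue $Q_i/T$. While the real queue is long, the difference $Q_i/T-r_i/\alpha$ falls by at least $\varepsilon$ per epoch, apart from the virtual work discarded by clipping. Clipping also lowers $\|r\|_2^2$, and we use this to pay for the discarded work.

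We verify the two conditions of Theorem 8 for

$$S=\{x:\max_iQ_i\le M\},\qquad M=T(K+1+2B/\alpha).$$

Note that $\varepsilon\le1$, since $\lambda+\varepsilon\mathbf 1\in\Lambda$.

**One update.** Start from a state $x=(Q,r,\sigma)$, and use primes for values after one epoch. Put

$$d=\hat\lambda+\varepsilon\mathbf 1-\hat s\in[-1,K+1]^n,\qquad u_i=\frac{[r_i+\alpha d_i-B]_+}{\alpha}.$$

Thus $u_i$ is the discarded work. The definition of clipping gives

$$r_i'\ge r_i+\alpha d_i-\alpha u_i,\qquad (r_i')^2\le(r_i+\alpha d_i)^2-2\alpha Bu_i .\tag{8}$$

Let $Y=\max_i(Q_i/T-r_i/\alpha)$. By (1), the first part of (8) and $r_i'\ge-B$,

$$\frac{Q_i'}T-\frac{r_i'}\alpha\le\max\Big\{\frac{Q_i}T-\frac{r_i}\alpha-\varepsilon+u_i,\ \ K+\frac B\alpha\Big\}.$$

If $x\notin S$, then $Y-\varepsilon\ge K+B/\alpha$, and hence

$$Y'\le Y-\varepsilon+\sum_iu_i .\tag{9}$$

Summing the second part of (8) over $i$ gives

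$$\frac{\|r'\|_2^2}{2\alpha B}\le\frac{\|r\|_2^2}{2\alpha B}-\sum_iu_i+\frac{r\cdot d}B+\frac{\alpha\|d\|_2^2}{2B}.\tag{10}$$

**Negative drift.** Define

$$W(x)=\max_i\Big(\frac{Q_i}T-\frac{r_i}\alpha\Big)+\frac{\|r\|_2^2}{2\alpha B}+\frac B\alpha\ \ge0 .\tag{11}$$

When (9) and (10) are added, the discarded work cancels. We have $\mathbb E\hat\lambda=\lambda$, $\|r\|_\infty\le B$ and $B=n/\varepsilon$. So for $x\notin S$,

$$\mathbb E_xW(X(1))-W(x)\le-\varepsilon+\frac{r\cdot(\lambda+\varepsilon\mathbf 1-s(r))}B+\mathbb E\|\hat s-s(r)\|_1+\frac{\alpha\varepsilon(K+1)^2}2 .$$

We bound the last three terms in order.

- By (2) with $\gamma=\lambda+\varepsilon\mathbf 1$, the first is at most $(n\log2)/B=\varepsilon\log2$.
- Put $z=n^2/\varepsilon\ge n$. By Lemma 6 and $T\ge e^{10z}$, the second is at most $2\varepsilon z2^ze^{-4z}\le\varepsilon/10$.
- The third is at most $\varepsilon/10$, by the condition on $\alpha$.

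Since $\log2<0.7$, the drift outside $S$ is at most $-\varepsilon/10$. For $x\in S$, both $W(x)$ and $W(X(1))$ are uniformly bounded, because $Q_i'\le M+KT$. This proves (a).

**Wrapping up: a regeneration state.** Let $x^\circ=(0,B\mathbf 1,0)$ and

$$m=\lceil n(M+3)/T\rceil+\lceil2B/(\alpha\varepsilon)\rceil .$$

Starting in $S$, consider the event that no work arrives by time $mT$ and that the schedule behaves as follows. First the active nodes switch off. Then each node in turn switches on, stays on for at least $M$ time units, and switches off. Each of these transitions, at most $3n$ in all, occurs in its own prescribed unit window within $[0,n(M+3)]$. No other transition occurs by time $mT$.

Whatever values the parameters take, each permitted transition has rate at least $e^{-B}$, and the total rate is at most $ne^B$. The event therefore has probability at least $p_0^{mT}\exp(-3nB-ne^BmT)$, uniformly over $S$.

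On this event all queues are emptied. In each of the last $\lceil2B/(\alpha\varepsilon)\rceil$ epochs we have $\hat\lambda=\hat s=0$, so every $r_i$ rises by $\alpha\varepsilon$ until it reaches $B$. Thus $X(m)=x^\circ$. This proves (b), and Theorem 2 follows. $\square$

## 6 Throughput & Fairness of Congestion Control Algorithms

Both proofs use the following consequence of the definition of $y(r)$ and of (2):

$$\beta\big(U(\lambda^*)-U(y(r))\big)\le r\cdot(\lambda^*-y(r))\le\log|\mathcal I(G)|+r\cdot(s(r)-y(r)).\tag{12}$$

In this section, $\xi(j)=s(r(j))-\hat s(j)$.

### 6.1 Proof of Theorem 3: Rate Stable Congestion Control

**Convergence of $r(j)$.** Let

$$D(r)=\Phi(r)+\sum_i\max_{z\in[0,1]}(\beta U_i(z)-r_iz).$$

The maximizers $y_i(r)$ are unique, so they are continuous in $r$ and $\nabla D=s-y$. The function $D$ is strictly convex by Lemma 5, and $D(r)\ge\max_ir_i+\beta U(0)$. It therefore has a unique minimizer $r^*$ on $\mathbb R_+^n$.

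Again $\|r(j)\|_\infty\le C\log(j+2)$, so (3) and (4) hold. The update is

$$r(j+1)=\big[r(j)-(\nabla D(r(j))-\xi(j))/j\big]_+ .$$

Since $[\cdot]_+$ is nonexpansive, $D$ is convex and $\|r(j)-r^*\|_2/j$ is bounded,

$$\|r(j+1)-r^*\|_2^2\le\|r(j)-r^*\|_2^2-\frac2j\big(D(r(j))-D(r^*)\big)+C\eta_j .$$

By Lemma 7, $\|r(j)-r^*\|_2$ converges, and $D(r(j))\to D(r^*)$ along a subsequence. That subsequence is bounded and its only possible limit point is $r^*$. Hence $r(j)\to r^*$ and $\lambda(j)\to\bar\lambda:=y(r^*)$.

**Wrapping up.** The first-order conditions at $r^*$ are $s(r^*)\ge\bar\lambda$ and $r^*\cdot(s(r^*)-\bar\lambda)=0$. The first gives (7), and rate stability follows from the last step of Section 5.1 with $K=1$. The second, inserted in (12), gives the utility bound. $\square$

### 6.2 Proof of Theorem 4

**Bounded queues.** If $r_i(j)>\beta V$, then $\lambda_i(j)=0$. By induction, $0\le r_i(j)\le\beta V+\alpha$. By (1),

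$$Q_i((j+1)T)\le[Q_i(jT)-T\hat s_i(j)]_++T\lambda_i(j).$$

Comparing this with the update rule gives $Q_i(jT)\le Tr_i(j)/\alpha$, again by induction. At most $T$ units of work arrive in an epoch, so the bound on $Q_i(t)$ follows.

**Utility.** If $\beta V\le4$, then $U(\mathbf 1)-U(0)\le nV\le\varepsilon$ and there is nothing to prove. Assume that $\beta V>4$. Squaring the update rule gives

$$\|r(j+1)\|_2^2\le\|r(j)\|_2^2+2\alpha\,r(j)\cdot(\lambda(j)-\hat s(j))+2n\alpha^2 .$$

Combining this with (12), and using $\log|\mathcal I(G)|+n\alpha\le2n$, we obtain

$$\beta\big(U(\lambda^*)-U(\lambda(j))\big)\le2n+\frac{\|r(j)\|_2^2-\|r(j+1)\|_2^2}{2\alpha}+r(j)\cdot\xi(j).\tag{13}$$

Put $b=\beta V+1>5$. Then $nb(2e^b)^n\le e^{1.6nb}\le e^{2n\beta V}\le\sqrt T$. By Lemma 6, the conditional mean of $r(j)\cdot\xi(j)$, given the history up to time $jT$, is thus at most $2n$. These variables are bounded, so the strong law for martingales shows that their running averages have upper limit at most $2n$, almost surely.

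Now average (13) over $j<J$. The middle term telescopes to a nonpositive quantity, since $r(0)=0$. Hence

$$\limsup_{J\to\infty}\frac1J\sum_{j<J}\big(U(\lambda^*)-U(\lambda(j))\big)\le\frac{4n}\beta=\varepsilon .$$

Concavity of $U$ completes the proof. $\square$

## 7 Conclusion

The throughput guarantees of adaptive CSMA rest on two facts about the chain with fixed parameters: its occupation times nearly satisfy detailed balance, and its log-partition function is smooth, convex and obeys (2). Neither scheduling proof locates an optimal parameter vector. This is why rate stability extends to the whole capacity region, and why Harris recurrence needs only a slack of $\varepsilon$ and a step size independent of $n$ and $\varepsilon$.
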